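\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Global Soliton Asymptotics for the Dirac\\ Equation Coupled to a Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirac field coupled to a relativistic particle under the Wiener condition. Every solution with square integrable initial field splits, for large times, into a soliton and a free wave, up to a remainder which tends to zero in $L^2$. No smallness is assumed, either of the data or of the coupling. The same holds for the Klein--Gordon field. The proof rests on a positive radiated energy and on a rigidity theorem for nonradiating trajectories.
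\end{abstract}

\section{Introduction}

We prove soliton resolution for all solutions of the Dirac equation coupled to a relativistic particle. Komech, Kopylova and Spohn \cite{KKS} obtained it for initial states which are close to a soliton in a weighted norm. We remove both the closeness and the weight.

The field $\psi(x,t)\in\C^4$, $x\in\R^3$, and the position $q$ and momentum $p$ of the particle satisfy
\begin{equation}\label{D}
i\dot\psi=D\psi+\rho(x-q),\qquad
\dot q=v:=\frac{p}{\sqrt{1+p^2}},\qquad
\dot p=\Re\langle\psi,\na\rho(\cdot-q)\rangle .
\end{equation}
Here $D=-i\alpha\cdot\na+\beta m$ with $m>0$, and $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian matrices with unit squares. We write $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ for the Hermitian products in $L^2=L^2(\R^3,\C^4)$ and in $\C^n$, and $W_0(t)=e^{-iDt}$. We set $\hat\psi(k)=(2\pi)^{-3/2}\int e^{-ikx}\psi(x)dx$ and
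$$
\om=\sqrt{k^2+m^2},\qquad \Pi_\pm(k)=\frac12\Big(1\pm\frac{\alpha\cdot k+\beta m}{\om}\Big).
$$
The solitons are the solutions with $q=vt+a$ and $\psi=\psi_v(x-vt-a)$, where
\begin{equation}\label{sol}
\hat\psi_v(k)=-(\alpha\cdot k+\beta m-k\cdot v)^{-1}\hat\rho(k),\qquad |v|<1 .
\end{equation}
Our main result says that, for every solution with $\psi(0)\in L^2$,
\begin{equation}\label{as}
\dot q(t)\to v_\pm,\qquad
\|\psi(t)-\psi_{v_\pm}(\cdot-q(t))-W_0(t)\phi_\pm\|_{L^2}\to0,\qquad t\to\pm\infty .
\end{equation}
We assume that, for some $\nu>3/2$,
\begin{equation}\label{ro}
(1+|x|)^\nu\pa^\alpha\rho\in L^2,\qquad|\alpha|\le3,
\end{equation}
and we impose the Wiener condition in the form
\begin{equation}\label{W}
w(k):=|\Pi_+(k)\hat\rho(k)|^2-|\Pi_-(-k)\hat\rho(-k)|^2>0,\qquad k\in\R^3 .
\end{equation}
If $\rho$ is even, then $w=\mathcal B/\om$ with $\mathcal B=m(\beta\hat\rho,\hat\rho)$. The assumptions of \cite{KKS} are that $\rho$ is even, $\mathcal B>0$, and (\ref{ro}) holds with $\nu>5/2$. Thus every $\rho$ admitted there is admitted here.

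Earlier results on such field--particle systems are of three kinds. First, for initial states near a soliton, asymptotics of type (\ref{as}) were proved for the Klein--Gordon field in \cite{IKV} and for the Dirac field in \cite{KKS}, following the strategy of Buslaev and Perelman \cite{BP}. See \cite{Kop} for a recent result and further references. Second, large data for the Klein--Gordon field were treated in \cite{IKM} when $\rho$ is small. Third, for massless fields, attraction of all finite energy solutions to solitons in local seminorms was proved in \cite{KS,IKMau}, building on \cite{KSK}. That method uses the strong Huygens principle, which fails for $m>0$. We know of no earlier result for the Dirac or Klein--Gordon field coupled to a particle which allows both large data and large coupling.

The proof has four ingredients.

I. The Dirac energy is indefinite. We show that the particle feels only one scalar combination of the components of $\psi$. Under (\ref{W}), the energy $R(T)$ radiated into this combination up to time $T$ is nonnegative, and
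$|p(T)|+R(T)\le C(1+\|\dot p\|_{L^2(0,T)})$.

II. A trajectory with speed bounded away from $1$ which emits no radiation is a straight line (Theorem \ref{rigid}). We continue the radiation amplitude, by the edge-of-the-wedge theorem, to null lines lying in the complex mass shell. This produces a family of entire functions of exponential type, to which we apply Hadamard's factorization.

III. A compactness argument turns this rigidity into a bound: the time in $[0,T]$ during which $\dot p$ is not small is at most $C(1+R(T))$. No a priori bound for $p$ is available at this stage. We bound the momentum of the limit trajectories by using their retarded and advanced equations together.

IV. Where $\dot p$ is small, we invert a Volterra equation with frozen velocity. Together with III this gives $\|\dot p\|^2_{L^2(0,T)}\le C(1+R(T))$, which closes the estimate in I.

Several ideas are borrowed. The integral equation for $\dot p$, obtained by subtracting the comoving soliton, is the starting point of the weak coupling theory \cite{IKM}. The use of radiated energy together with Wiener's theorem goes back to \cite{KSK}. Frozen coefficients are used in \cite{BP,IKV,KKS}. The reduction of global attraction to the classification of nonradiating limit trajectories appears in \cite{KK}, for a different model.

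Section 2 contains the statements. Sections 3--5 derive the equation for $\dot p$ and the balance laws. In Sections 6 and 7 we deduce the main theorem from two propositions, which are proved in Sections 8--10. Appendix A contains symbol estimates, and Appendices B and C contain examples.

\section{Main results}

\subsection{Existence of dynamics}

The phase space is $\mathcal E=L^2\oplus\R^3\oplus\R^3$. For each $Y_0=(\psi_0,q_0,p_0)\in\mathcal E$ the system (\ref{D}) has a unique solution in $C(\R,\mathcal E)$ with initial state $Y_0$. This is \cite[Proposition 2.2]{KKS}, whose proof uses only $\rho\in H^2$. We denote by $L^2_\nu$ the space of fields with $(1+|x|)^\nu\psi\in L^2$.

\subsection{Soliton resolution}

\begin{theorem}\label{main}
Let (\ref{ro}) and (\ref{W}) hold, and let $Y_0\in\mathcal E$ be arbitrary.

i) The momentum $p(t)$ is bounded, $\dot p\in L^2(\R)$, and $\dot p(t)\to0$ as $t\to\pm\infty$. The asymptotics (\ref{as}) hold with some $|v_\pm|<1$ and $\phi_\pm\in L^2$.

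ii) If moreover $\psi_0\in L^2_\nu$ with some $\nu>3/2$, then there are $a_\pm\in\R^3$ such that, as $t\to\pm\infty$,
\begin{gather}
\dot q(t)=v_\pm+O(|t|^{-3/2}),\qquad q(t)=v_\pm t+a_\pm+O(|t|^{-1}),\label{qas}\\
\|\psi(t)-\psi_{v_\pm}(\cdot-v_\pm t-a_\pm)-W_0(t)\phi_\pm\|_{L^2}=O(|t|^{-1}).\label{fas}
\end{gather}
\end{theorem}

In \cite[Theorem 2.5]{KKS} the data are close to a soliton in $L^2_\nu\oplus\R^6$ with $\nu>5/2$, and the bound in (\ref{fas}) is $O(|t|^{-1/2})$. The velocity remainder is stated there as $O(|t|^{-2})$, while the proof in Section 11 of that paper gives $O(|t|^{-3/2})$. The first part of the next proposition shows that $3/2$ is the correct exponent. The second part shows that strict positivity in (\ref{W}) cannot be replaced by positivity almost everywhere.

\begin{prop}\label{sharp}
i) Let (\ref{ro}) and (\ref{W}) hold. Every soliton with nonzero velocity has arbitrarily small Schwartz perturbations of its initial field for which
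$$\limsup_{t\to\infty}t^{3/2}|\dot q(t)-v_+|>0.$$

ii) There is a radial $\rho\in C_0^\infty(\R^3,\C^4)$, with $\mathcal B>0$ almost everywhere, for which (\ref{D}) has a time periodic solution in $\mathcal E$ with the particle moving on a circle.
\end{prop}

We do not claim that the two bounds $O(|t|^{-1})$ are optimal. The proof of Theorem \ref{main} also covers the system studied in \cite{IKM,IKV}:
\begin{equation}\label{KG}
\ddot\varphi=\Delta\varphi-m^2\varphi-\rho(x-q),\qquad \dot q=\frac p{\sqrt{1+p^2}},\qquad
\dot p=\int\varphi\,\na\rho(x-q)\,dx .
\end{equation}

\begin{theorem}\label{mainKG}
Let $\rho$ be real valued, satisfy (\ref{ro}), and let $\hat\rho$ have no zeros. Then for every real finite energy solution of (\ref{KG}) the limits $v_\pm=\lim_{t\to\pm\infty}\dot q(t)$ exist, and $|v_\pm|<1$. The field $(\varphi,\dot\varphi)$ is the sum of the soliton of velocity $v_\pm$ centered at $q(t)$, a free Klein--Gordon wave, and a remainder which tends to zero in $H^1\oplus L^2$ as $t\to\pm\infty$.
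\end{theorem}

We may assume $3/2<\nu\le2$, and we consider only $t\to+\infty$. Indeed, the triple $(\overline{\psi(-t)},q(-t),-p(-t))$ solves (\ref{D}) with $-\overline{\alpha_j}$, $\overline\beta$, $\overline\rho$ in place of $\alpha_j$, $\beta$, $\rho$, and this replaces $w(k)$ by $w(-k)$. Unless stated otherwise, constants may depend on the solution, but not on time.

\section{Reduction to a scalar field}

We use the notation
$$
\gamma=\sqrt{1+p^2},\quad B_p=\frac{\pa v}{\pa p}=\frac{1-v\otimes v}{\gamma},\quad
\Om(p,k)=\om-k\cdot v,\quad b(p,k)=\na_p\frac1\Om=\frac{B_pk}{\Om^2},
$$
and $w_1(k)=|\hat\rho(k)|^2+|\hat\rho(-k)|^2$, so that $0<w\le w_1$. Define a real-linear map by
$$
(\cU\psi)(k)=(\Pi_+\hat\psi,\hat\rho)(k)+\overline{(\Pi_-\hat\psi,\hat\rho)(-k)} .
$$
By (\ref{sol}), $\Pi_\pm\hat\psi_v=\mp\Pi_\pm\hat\rho/\Om(p,\pm k)$. The definition gives
$$
\cU\big(\psi(\cdot-q)\big)=e^{-ikq}\cU\psi,\quad \cU W_0(t)\psi=e^{-i\om t}\cU\psi,\quad
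\cU(-i\rho)=-iw,\quad \cU\psi_v=-\frac w\Om .
$$
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{U}
\Re\langle\psi,\na\rho(\cdot-q)\rangle=\Im\int ke^{ikq}\,\cU\psi\,dk,\qquad
\int\frac{|\cU\psi|^2}{w_1}dk\le2\|\psi\|_{L^2}^2 .
\end{equation}
Hence $u=\cU\psi$ and the particle satisfy the closed system
\begin{equation}\label{red}
i\dot u=\om u+we^{-ikq},\qquad\dot q=v,\qquad\dot p=\Im\int ke^{ikq}u\,dk .
\end{equation}
We subtract the comoving soliton and set
$$
z(t)=\psi(t)-\psi_{v(t)}(\cdot-q(t)),\qquad \zeta(t)=e^{i\om t}\cU z(t),\qquad \Phi(t,k)=\om t-k\cdot q(t).
$$
Then $\zeta=e^{i\om t}u+we^{i\Phi}/\Om$ and $\dot\Phi=\Om$. Therefore
\begin{equation}\label{zeta}
\zeta(t)=\zeta(0)+wA(t),\qquad A(t,k)=\int_0^te^{i\Phi(s,k)}\,\dot p(s)\cdot b(p(s),k)\,ds .
\end{equation}
For a scalar, vector or matrix function $\si(p,k)$ put
$$
[\si](t)=\int\si(p(t),k)e^{-i\Phi(t,k)}\zeta(t,k)\,dk ,
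$$
and let $[\si]_0(t)$ be the same integral with $\zeta(0,k)$ in place of $\zeta(t,k)$. The soliton exerts no force, since $w/\Om$ is real. Thus $\dot p=\Im[k]$, that is,
\begin{equation}\label{V}
\dot p(t)=f(t)+\int_0^tK(t,s)\dot p(s)\,ds .
\end{equation}
Here $f(t)=\Im[k]_0(t)=\Re\langle W_0(t)z(0),\na\rho(\cdot-q(t))\rangle$, and
\begin{equation}\label{K}
\begin{gathered}
K(t,s)=\cK(t-s,\,q(t)-q(s),\,p(s)),\\
\cK(\tau,x,p)=\Im\int k\otimes b(p,k)\,e^{-i\om\tau+ikx}w\,dk .
\end{gathered}
\end{equation}

\section{Decay along arbitrary trajectories}

We say that $\si(p,k)$ has \emph{order} $r$ if $|\pa_k^\alpha\si|\le C\om^r$ for $|\alpha|\le2$, uniformly in $p\in\R^3$. The same term is used for families depending on other parameters. The following lemma is proved in Appendix A.

\begin{lemma}\label{symb}
The functions $\Om$, $1/\Om$ and $b$ have order $1$, and $\gamma b$ has order $2$. On bounded sets of $p$, the functions $1/\Om$ and $b$ have order $-1$, and $\na_pb$ is bounded.
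\end{lemma}

Let $\cA$ be the space of $G\in L^1(\R^3)$ whose inverse Fourier transform is in $L^1$, normed by the sum of the two $L^1$ norms. Since $\nu>3/2$, the product of two functions from the Sobolev space $H^\nu$ lies in $\cA$. Functions of order $0$ are multipliers of $H^\nu$, and $\om^3\hat\rho\in H^\nu$ by (\ref{ro}). Hence
\begin{equation}\label{wA}
\|\si w\|_{\cA}+\|\si w_1\|_{\cA}\le C\qquad\text{for $\si$ of order }6 .
\end{equation}
Put $h(t)=(1+|t|)^{-3/2}$. The symbol $*$ will denote convolution on $\R_+$.

\begin{lemma}\label{disp}
For $G\in\cA$, $t\in\R$ and $x\in\R^3$,
$$
\Big|\int\om^{-j}Ge^{-i\om t+ikx}dk\Big|\le C\|G\|_{\cA}
\begin{cases}h(t),&j=3,\\(1+|t|)^{-6/5},&j=2.\end{cases}
$$
\end{lemma}

\begin{proof}
Let $P_N$, $N=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections. We use the standard estimate
$$
\|e^{-it\sqrt{m^2-\Delta}}P_N\|_{L^1\to L^\infty}\le CN^{5/2}|t|^{-3/2},\qquad|t|\ge1,
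$$
see \cite{Br} or \cite[Lemma 2.4]{CW}. It bounds the $N$th dyadic part of the integral by
$CN^{-j}\min(1,N^{5/2}|t|^{-3/2})\|G\|_{\cA}$. Now sum over $N$.
\end{proof}

Lemmas \ref{symb} and \ref{disp}, with (\ref{zeta}) and (\ref{wA}), give
\begin{gather}
|\cK(\tau,x,p)|\le C\gamma^{-1}h(\tau),\label{Kb}\\
\big|[\si]-[\si]_0\big|\le C\,h*|\dot p|\qquad\text{for $\si$ of order }2.\label{br}
\end{gather}
These constants do not depend on the solution.

\begin{lemma}\label{smooth}
Let $x(t)$ be a measurable function and $\si_t(k)$ a measurable family of order $2$. Then, for $c\in L^1\cap L^2(\R)$ and with $C$ independent of $x(\cdot)$,
\begin{gather}
\int w_1\Big|\int c(t)\si_t(k)e^{i\om t-ikx(t)}dt\Big|^2dk\le C\|c\|_{L^2}^2,\label{sm1}\\
\int\Big|\int\si_t(k)e^{-i\om t+ikx(t)}G(k)\,dk\Big|^2dt\le C\int\frac{|G|^2}{w_1}dk .\label{sm2}
\end{gather}
\end{lemma}

\begin{proof}
Expand the square in (\ref{sm1}). The product $\si_t\overline{\si_s}$ has order $4$. By (\ref{wA}) and Lemma \ref{disp} with $j=2$, the resulting kernel is bounded by $C(1+|t-s|)^{-6/5}$. Young's inequality gives (\ref{sm1}), and (\ref{sm2}) is its dual.
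\end{proof}

Consequently, for $\si$ of order $2$,
\begin{equation}\label{free}
[\si]_0\in L^2(\R_+)\cap L^\infty(\R_+),\qquad[\si]_0(t)\to0,\quad t\to\infty .
\end{equation}
Indeed, the $L^2$ bound follows from (\ref{sm2}) and (\ref{U}). Also $|[\si]_0|\le C\|z(0)\|_{L^2}$. The convergence holds by Lemma \ref{disp} when $\hat z(0)$ is replaced by a function in $C_0^\infty$, and in general by density.

\section{Balance of energy and momentum}

Differentiation under the integral gives
\begin{equation}\label{der}
\frac d{dt}[\si]=[\dot p\cdot\na_p\si]-i[\Om\si]+\int\si\,(\dot p\cdot b)\,w\,dk .
\end{equation}
This is legitimate for all $\si$ used below, because $\om^3\zeta(0)$ and $\om^6w$ are integrable.

\begin{lemma}\label{bdd}
The functions $\dot p$, $\ddot p$, and $[\si]$ for any $\si$ of order $2$, are bounded on $\R_+$.
\end{lemma}

\begin{proof}
Solving the first equation of (\ref{red}), we get
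$$
\dot p(t)=\Im\int ke^{-i\Phi(t)}u(0)\,dk-\Re\int_0^tds\int ke^{-i(\Phi(t)-\Phi(s))}w\,dk .
$$
The first term is bounded, and the last inner integral is $O(h(t-s))$. So $\dot p$ is bounded. Then $[\si]$ is bounded by (\ref{br}) and (\ref{free}). Finally, $\ddot p=-\Re[k\Om]$ by (\ref{der}).
\end{proof}

Define
$$
P(p)=p+\frac12\int\frac{kw}{\Om^2}dk,\qquad
E(p)=\gamma+\frac12\int\frac{(k\cdot v)^2w}{\om\Om^2}dk,\qquad
R(t)=\frac12\int\om w|A(t)|^2dk .
$$
By Lemma \ref{symb} these integrals converge and $|P(p)-p|\le C$. By (\ref{W}), $E\ge\gamma$ and $R\ge0$. We take the real part of (\ref{der}) with $\si=k/\Om$ and with $\si=k\cdot v/\Om=\om/\Om-1$. Since $\Im[k]=\dot p$, $v\cdot\dot p=\dot\gamma$ and $\dot R=\dot p\cdot\Re([\om b]-[\om b]_0)$, we obtain
\begin{align}
\frac d{dt}\Big(P(p)-\Re[k/\Om]\Big)&=-\Re[k\otimes b]\,\dot p,\label{mom}\\
\frac d{dt}\Big(E(p)+R-\Re[k\cdot v/\Om]\Big)&=-\dot p\cdot\Re[\om b]_0 .\label{en}
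\end{align}
All the functions in square brackets have order $2$. Hence (\ref{en}), (\ref{free}) and Lemma \ref{bdd} imply
\begin{equation}\label{upper}
|p(T)|+R(T)\le C\big(1+\|\dot p\|_{L^2(0,T)}\big),\qquad T>0 .
\end{equation}

\section{Relaxation of the acceleration}

The next two propositions are proved in Section 8 and in Sections 9--10, respectively.

\begin{prop}\label{pA}
There are constants $L\ge1$, $\delta>0$, $C$, and a function $0\le\ell\le Ch$ with $\|\ell\|_{L^1(\R_+)}\le1/8$, all independent of the solution, with the following property. If $t\ge0$ and
\begin{equation}\label{good}
|\dot p(s)|\le\delta\qquad\text{for }s\in[t-L,t]\cap\R_+,
\end{equation}
then
\begin{equation}\label{ineq}
|\dot p(t)|\le|f(t)|+C(h*|f|)(t)+(\ell*|\dot p|)(t).
\end{equation}
\end{prop}

\begin{prop}\label{pB}
Let $I_T$ be the set of $t\in[0,T]$ for which (\ref{good}) fails. Its measure satisfies $|I_T|\le C(1+R(T))$, with $C$ independent of $T$.
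\end{prop}

Since $\dot p$ is bounded, (\ref{ineq}) holds on all of $[0,T]$ after adding $C\mathbf 1_{I_T}$ to the right side. We take $L^2(0,T)$ norms, use $f\in L^2$, and absorb the term with $\ell$. With (\ref{upper}) this gives
$$
\|\dot p\|^2_{L^2(0,T)}\le C(1+|I_T|)\le C'(1+R(T))\le C''\big(1+\|\dot p\|_{L^2(0,T)}\big).
$$
So $\|\dot p\|_{L^2(0,T)}$ is bounded in $T$. By (\ref{upper}) and the boundedness of $\ddot p$, we conclude that
\begin{equation}\label{relax}
\dot p\in L^2(\R_+),\qquad\sup_{t\ge0}|p(t)|<\infty,\qquad\dot p(t)\to0,\quad t\to\infty .
\end{equation}

\section{Soliton asymptotics}

\subsection{Square integrable data}

{\bf The velocity.} By (\ref{br}), (\ref{free}) and (\ref{relax}), the right side of (\ref{mom}) is integrable and $[k/\Om](t)\to0$. So $P(p(t))$ converges. As a function of $v$ in the unit ball, $P$ has the symmetric Jacobian
\begin{equation}\label{jac}
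B_p^{-1}+\int\frac{k\otimes k}{\Om^3}w\,dk\ge1 .
\end{equation}
Hence $|v-v'|\le|P(p)-P(p')|$, and $v(t)$ has a limit $v_+$. Since $p$ is bounded, $|v_+|<1$. We denote the limit of $p(t)$ by $p_+$.

{\bf The field.} We have $\dot z=-iDz-(\dot p\cdot\na_p\psi_v)(\cdot-q)$. Therefore $\phi(t)=W_0(-t)z(t)$ satisfies
\begin{equation}\label{duh}
\Pi_\pm\hat\phi(t)=\Pi_\pm\hat z(0)\pm\Pi_\pm\hat\rho\int_0^te^{\pm i\om s-ikq(s)}\,\dot p(s)\cdot b(p(s),\pm k)\,ds .
\end{equation}
By (\ref{sm1}), after complex conjugation for the lower sign, $\phi(t)$ converges in $L^2$ to some $\phi_+$, and
\begin{equation}\label{tail}
\|z(t)-W_0(t)\phi_+\|_{L^2}\le C\|\dot p\|_{L^2(t,\infty)} .
\end{equation}
The map $(v,a)\mapsto\psi_v(\cdot-a)\in L^2$ is Lipschitz for $|v|\le\overline v<1$. This proves Theorem \ref{main} i).

{\bf The Klein--Gordon field.} For (\ref{KG}) put $\hat\psi=\om\hat\varphi+i\pa_t\hat\varphi$, which identifies the energy space with complex $L^2$. Then $i\pa_t\hat\psi=\om\hat\psi+e^{-ikq}\hat\rho$, and the soliton is $\hat\psi_v=-\hat\rho/\Om$. Define $\cU\psi=\hat\psi\,\overline{\hat\rho}/\om$ and $w=|\hat\rho|^2/\om$. Then $0<w\le Cw_1$, and (\ref{U}) (with another constant), (\ref{red}) and (\ref{wA}) hold. Formula (\ref{duh}) holds with the upper sign and without projections. The proof of Theorem \ref{main} i), including Sections 8--10, uses no other property of the field. Theorem \ref{mainKG} follows.

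\subsection{Weighted data}

Let $\psi_0\in L^2_\nu$. Then $z(0)\in L^2_\nu$ by (\ref{sol}).

{\it Step i)} We show that $|f|\le Ch$, arguing as in \cite[Section 17]{KKS}. For large $t$ we have $|q(t)|\le(1-3\ve)t$ with some $\ve>0$. Cut both $z(0)$ and $\na\rho$ at $|x|=\ve t$. The outer parts are $O(t^{-\nu})$ in $L^2$. The inner parts are bounded in $L^1$, and they involve the kernel of $W_0(t)$ only in the region $|x|\le(1-\ve)t$. There the kernel is $O(t^{-3/2})$, by its expression through Bessel functions.

{\it Step ii)} By (\ref{relax}), the inequality (\ref{ineq}) holds for all large $t$. Thus $|\dot p|\le Ch+\ell*|\dot p|$ on $\R_+$. Integration over $[0,T]$ shows that $\dot p\in L^1$. Splitting the convolution at $t/2$, we now get
$$
|\dot p(t)|\le Ch(t)+\tfrac18\sup_{t/2\le s\le t}|\dot p(s)| .
$$
Since $h(t/2)\le2^{3/2}h(t)$, the majorant $\sup_{[0,T]}|\dot p|/h$ is bounded in $T$. So $|\dot p|\le Ch$.

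{\it Step iii)} As $p$ is bounded, the functions $k/\Om$, $k/\Om^2$, $k\otimes b$ and $k\otimes b/\Om$ have order $0$ along the trajectory. For such $\si$ the functions $\om^3\si\zeta(0)$ are bounded in $\cA$, because $\hat z(0)\in H^\nu$. Hence $[\si]=O(h)$ by Lemma \ref{disp} and (\ref{br}). We integrate (\ref{mom}) over $(t,\infty)$ and use the imaginary part of (\ref{der}) with $\si=k/\Om^2$:
$$
P(p(t))-P(p_+)=\Re[k/\Om]+O(t^{-2})=-\frac d{dt}\Im[k/\Om^2]+O(t^{-2}).
$$
The first equality gives $v-v_+=O(t^{-3/2})$. Let $J_+$ be the matrix (\ref{jac}) at $v_+$. The second equality and Taylor's formula give
$$
v(t)-v_+=-J_+^{-1}\frac d{dt}\Im[k/\Om^2]+O(t^{-2}).
$$
Integrating, we obtain (\ref{qas}). Then (\ref{fas}) follows from (\ref{tail}), since $\|\dot p\|_{L^2(t,\infty)}=O(t^{-1})$. This proves Theorem \ref{main} ii).

\section{Frozen dynamics}

Here we prove Proposition \ref{pA}. For uniform motion with momentum $p$, the kernel in (\ref{V}) is $K_p(t-s)$, where
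$$
K_p(\tau)=\cK(\tau,v\tau,p)=-\int k\otimes b\,\sin(\Om\tau)\,w\,dk .
$$

\begin{lemma}\label{res}
There are matrix functions $\cR_p$ on $\R_+$ such that
$$\cR_p=K_p+K_p*\cR_p=K_p+\cR_p*K_p,\qquad |\cR_p|\le Ch,$$
with $C$ independent of $p\in\R^3$.
\end{lemma}

\begin{proof}
{\it Step i)} Let $\tilde K_p$ be the Laplace transform of $K_p$. We show that $1-\tilde K_p(\lam)$ is invertible for $\Re\lam\ge0$; compare \cite[Section 14]{KKS}. For $e\in\C^3\setminus\{0\}$ put $n(\lam)=((1-\tilde K_p(\lam))B_p^{-1}e,e)$. This function is continuous for $\Re\lam\ge0$. For $\lam=\ve+i\varkappa$ with $\ve>0$,
$$
n(\lam)=(B_p^{-1}e,e)+\int\frac{|k\cdot e|^2w\,dk}{\Om(\Om^2+\lam^2)} .
$$
If $|\varkappa|\le\min_k\Om=m/\gamma$, then $\Re n\ge|e|^2$, and this persists at $\ve=0$. If $|\varkappa|>m/\gamma$, then
$$
|\Im n|=\int\frac{|k\cdot e|^2w}{\Om}\,\frac{2\ve|\varkappa|\,dk}{(\Om^2-\varkappa^2+\ve^2)^2+4\ve^2\varkappa^2}>0 .
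$$
The ellipsoid $\Om=|\varkappa|$ contains a point with $k\cdot e\ne0$. Near this point the layer $|\Om-|\varkappa||<\ve$ has measure at least $c\ve$, and on it the integrand is at least $c/\ve$ by (\ref{W}). So $\Im n\ne0$ also at $\ve=0$. Thus $n(\lam)\neq0$ for every $e\ne0$, which proves the invertibility.

{\it Step ii)} The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} says that an integrable matrix kernel with this invertibility property has a resolvent $\cR_p\in L^1(\R_+)$. By (\ref{Kb}), the map $p\mapsto K_p\in L^1$ is continuous and vanishes at infinity. Inversion is continuous in a Banach algebra, so $\sup_p\|\cR_p\|_{L^1}<\infty$. The resolvent equation then shows that $\cR_p$ is uniformly bounded.

{\it Step iii)} Put $N(\tau)=\tau K_p(\tau)$, so that $|N|\le C(1+\tau)^{-1/2}$. Multiplying the resolvent equation by $\tau$ and solving it, we get
$$
\tau\cR_p=N+N*\cR_p+\cR_p*N+\cR_p*N*\cR_p .
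$$
The right side is bounded, so $|\cR_p|\le C(1+\tau)^{-1}$. This and the $L^1$ bound imply that convolution with $\cR_p$ preserves the estimate $O((1+\tau)^{-1/2})$, as one sees by splitting the integral at $\tau/2$. Hence the right side is $O((1+\tau)^{-1/2})$, uniformly in $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pA}]
Fix $t$ and put $\Delta(r,s)=K(r,s)-K_{p(t)}(r-s)$ for $0\le s\le r\le t$. We always have $|\Delta(r,s)|\le Ch(r-s)$. If (\ref{good}) holds and $s\ge t-L$, then
$$
|p(s)-p(t)|\le L\delta,\qquad|q(r)-q(s)-v(t)(r-s)|\le L^2\delta .
$$
The function $\cK$ is Lipschitz in $x$, locally Lipschitz in $p$, and $O(1/\gamma)$, each uniformly in the other variables. So it is uniformly continuous in $(x,p)$, uniformly in $\tau$. Given $L$, we can therefore choose $\delta$ so that $|\Delta(r,s)|\le L^{-1/2}h(L)$ for $s\ge t-L$. Then, with $C$ independent of $L$,
$$
|\Delta(r,s)|\le C\big(L^{-1/2}+\mathbf 1_{\{t-s>L\}}\big)h(r-s).
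$$
Write (\ref{V}) on $[0,t]$ as
$$
\dot p(r)-(K_{p(t)}*\dot p)(r)=f(r)+\int_0^r\Delta(r,s)\dot p(s)\,ds .
$$
We solve this by Lemma \ref{res} and evaluate at $r=t$. Since $h*h\le Ch$, we get (\ref{ineq}) with $\ell=C(L^{-1/2}+\mathbf 1_{(L,\infty)})h$. Finally, $\|\ell\|_{L^1}\le4CL^{-1/2}\le1/8$ for large $L$.
\end{proof}

\section{Limit trajectories}

Here we prove Proposition \ref{pB}. We use the following theorem, which is proved in Section 10.

\begin{theorem}\label{rigid}
Let $q\in C^1(\R,\R^3)$ and $\sup|\dot q|<1$. Suppose that
\begin{equation}\label{NR}
\int_\R dt\int\chi(k)e^{i\om t-ikq(t)}dk=0\qquad\text{for all }\chi\in C_0^\infty(\R^3).
\end{equation}
Then $\dot q$ is constant.
\end{theorem}

The outer integral in (\ref{NR}) converges absolutely by Lemma \ref{disp}.

\subsection{Compactness}

Put
\begin{gather*}
G_T(t,x)=\int e^{-i\om t+ikx}wA(T)\,dk,\\
\eta_T(t)=\big|[k]_0(t)\big|+\big|[k\otimes b]_0(t)\big|+\sup_x\big(|G_T(t,x)|+|\na_xG_T(t,x)|\big).
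\end{gather*}
We apply (\ref{sm2}) to $G=wA(T)$, with a measurable $x(t)$ at which at least half of the supremum is attained. Since $w^2/w_1\le C\om w$, we obtain, using also (\ref{free}),
\begin{equation}\label{eta}
\int_0^T\eta_T^2\,dt\le C(1+R(T)).
\end{equation}
We claim that there is an integer $n>L$ such that, for all $T$ and $t$,
\begin{equation}\label{claim}
n\le t\le T-n\quad\text{and}\quad\int_{t-n}^{t+n}\eta_T^2\,ds\le\frac1n\qquad\Longrightarrow\qquad t\notin I_T .
\end{equation}
Chebyshev's inequality then gives $|I_T|\le2n+2n^2\int_0^T\eta_T^2dt$, and Proposition \ref{pB} follows from (\ref{eta}).

Suppose that, for each $n>L$, (\ref{claim}) fails at some $T_n$, $t_n$. Set
$$
q_n(t)=q(t_n+t)-q(t_n),\qquad p_n(t)=p(t_n+t),\qquad\eta_n(t)=\eta_{T_n}(t_n+t).
$$
Then $\eta_n\to0$ in $L^2_{\rm loc}(\R)$, and
\begin{equation}\label{big}
\max_{[-L,0]}|\dot p_n|>\delta .
\end{equation}
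We pass to a subsequence along which $\eta_n\to0$ almost everywhere, $\dot p_n$ converges locally uniformly (Lemma \ref{bdd}), and $p_n(0)$ either converges or tends to infinity.

If $|p_n(0)|\to\infty$, then $|p_n(s)|\to\infty$ for every $s$. By (\ref{V}), (\ref{Kb}) and dominated convergence, $\dot p_n(t)\to0$ for almost every $t$. This contradicts (\ref{big}).

Thus $(q_n,p_n)\to(q_*,p_*)$ in $C^1_{\rm loc}(\R)$, where $\dot p_*$ is bounded and $\dot p_*\not\equiv0$. We will show that $q_*$ satisfies (\ref{NR}) and that $p_*$ is bounded. This contradicts Theorem \ref{rigid} and proves (\ref{claim}).

\subsection{Absence of radiation}

Let $K_*$ and $\Phi_*$ correspond to $(q_*,p_*)$. By (\ref{zeta}) and (\ref{K}),
$$
\Big|\int_0^TK(t,s)\dot p(s)\,ds\Big|\le|\na_xG_T(t,q(t))|\le\eta_T(t).
$$
We pass to the limit in this inequality and in (\ref{V}), using (\ref{Kb}). For almost every $t$, and then for all $t$ by continuity, we get the retarded and advanced equations
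\begin{equation}\label{ra}
\dot p_*(t)=\int_{-\infty}^tK_*(t,s)\dot p_*(s)\,ds=-\int_t^\infty K_*(t,s)\dot p_*(s)\,ds .
\end{equation}

Let $\chi\in C_0^\infty(\R^3)$. Since $w\in\cA$ has no zeros, Wiener's lemma shows that $\chi/w$ is the Fourier transform of an $L^1$ function. Convolving $G_T$ with this function, we get
$$
\Big|\int\chi e^{-i\om t+ikx}A(T)\,dk\Big|\le C_\chi\eta_T(t).
$$
Take $T=T_n$ and the point $(t_n+t,q(t_n))$, and insert (\ref{zeta}). Lemma \ref{disp} justifies the passage to the limit:
$$
\int_\R ds\int\chi e^{-i\om t}e^{i\Phi_*(s,k)}\,\dot p_*(s)\cdot b(p_*(s),k)\,dk=0 .
$$
This holds for almost every $t$, hence by continuity for $t=0$. Now
$$
e^{i\Phi_*}\,\dot p_*\cdot b=\frac d{ds}\frac{e^{i\Phi_*}}{\Om}-ie^{i\Phi_*},\qquad
\int\chi\frac{e^{i\Phi_*}}\Om\,dk=O(h(s)),
$$
the latter by Lemmas \ref{symb} and \ref{disp}. Hence $q_*$ satisfies (\ref{NR}).

\subsection{Bound for the momentum}

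We integrate (\ref{mom}), use (\ref{br}) and the boundedness of $P(p)-p$ and $[k/\Om]$, and pass to the limit. For all $t_0<t$ this gives
\begin{equation}\label{dp}
|p_*(t)-p_*(t_0)|\le C+C\int_{t_0}^t|\dot p_*(s)|\int_{-\infty}^sh(s-r)|\dot p_*(r)|\,dr\,ds .
\end{equation}
Fix a large number $P_0$, and let $(t_0,t_1)$ be a component of the open set $\{|p_*|>P_0\}$. By (\ref{Kb}), $|K_*(t,s)|\le CP_0^{-1}h(t-s)$ for $s\in(t_0,t_1)$.

If $t_0=-\infty$, the retarded equation gives $\sup|\dot p_*|\le\frac12\sup|\dot p_*|$, with both suprema taken over the component. Then $p_*$ is constant on the component, which must therefore be all of $\R$. This is excluded, since $\dot p_*\not\equiv0$. The advanced equation excludes $t_1=+\infty$ in the same way.

So the component is bounded. On it the retarded equation gives
$$
|\dot p_*(t)|\le C(1+t-t_0)^{-1/2}+CP_0^{-1}\int_{t_0}^th(t-s)|\dot p_*(s)|\,ds .
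$$
Convolution with $h$ preserves the bound $O((1+t)^{-1/2})$, so for large $P_0$ the last term can be absorbed. The advanced equation is treated likewise. Hence, for $t_0<t<t_1$,
$$
|\dot p_*(t)|\le C(1+t-t_0)^{-1/2},\qquad|\dot p_*(t)|\le C(1+t_1-t)^{-1/2},
$$
with $C$ independent of the component. By the first bound, the inner integral in (\ref{dp}) is at most $C(1+s-t_0)^{-1/2}$. We use the second bound for the factor $|\dot p_*(s)|$ and obtain
$$
|p_*(t)|\le P_0+C+C\int_{t_0}^{t_1}\frac{ds}{\sqrt{(t_1-s)(s-t_0)}}=P_0+C+C\pi .
$$
Thus $p_*$ is bounded, and Proposition \ref{pB} is proved.

\section{Rigidity of nonradiating trajectories}

It remains to prove Theorem \ref{rigid}. We need the edge-of-the-wedge theorem with a bound.

\begin{lemma}\label{eow}
Let $U\subset\C^3$ be an open ball with real center, let $\Gamma\subset\R^3$ be a proper open convex cone, and let $U_\pm=U\cap(\R^3\pm i\Gamma)$. There are a concentric ball $U'\subset U$ and a constant $C$, depending only on $U$ and $\Gamma$, with the following property. Let $F_\pm$ be holomorphic in $U_\pm$, with $|F_\pm(z)|\le1/|\Im z|$ and with equal distributional boundary values on $U\cap\R^3$. Then there is a function $F$, holomorphic in $U'$, such that $F=F_\pm$ on $U'\cap U_\pm$ and $|F|\le C$.
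\end{lemma}

\begin{proof}
The existence of $F$ in a ball independent of $F_\pm$ is the edge-of-the-wedge theorem, see \cite[Theorem B]{Ru} or \cite[Section 2-5]{SW}. The pairs with finite norm $\max_\pm\sup|\Im z||F_\pm|$ form a Banach space, on which the boundary values exist and are continuous \cite[Theorem 3.1.15]{Ho}. The pairs with equal boundary values form a closed subspace. On it the linear map $(F_+,F_-)\mapsto F$, with locally uniform convergence in the target, has a closed graph by the identity theorem. So it is continuous, which gives the bound on a smaller ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
{\it Step i) Light cone variables.} We may assume $q(0)=0$. Fix a unit vector $n$ and write $q=q_\|n+y$ and $k=k_\|n+\xi$, with $y,\xi\in n^\perp\cong\R^2$. We parametrize the trajectory by $s=t-q_\|(t)\in\R$, and put $V=t+q_\|$ and $J=dt/ds$. With $M=2/(1-\sup|\dot q|)$ we have
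$$
|V(s)|\le M|s|,\qquad|y(s)|\le M|s|,\qquad0<J(s)\le M .
$$
Put $\lam=(\om+k_\|)/2$. The map $k\mapsto z=(\lam,\xi)$ is a diffeomorphism of $\R^3$ onto $\{\lam>0\}$, and
$$
\om t-k\cdot q=\Psi(z,s):=\lam s+\kappa(z)V(s)-\xi\cdot y(s),\qquad\kappa(z)=\frac{m^2+\xi_1^2+\xi_2^2}{4\lam}.
$$
So (\ref{NR}) says that
\begin{equation}\label{NR2}
\int_\R J(s)\,ds\int_{\R^3}\chi(z)e^{i\Psi(z,s)}dz=0
\end{equation}
for test functions $\chi$ supported in $\{\lam>0\}$. Since $\Psi$ is odd in $z$, complex conjugation gives the same for $\{\lam<0\}$.

{\it Step ii) Analytic continuation.} For complex $z$ consider
$$
F_\pm(z)=\int_0^{\pm\infty}e^{i\Psi(z,s)}J(s)\,ds .
$$
Let $U\subset\C^3$ be the ball of radius $c=1/(16M)$ centered at $(1,0,0)$, and let
$$\Gamma=\{(\eta_0,\eta')\in\R\times\R^2:\ \eta_0>4M|\eta'|\}.$$
Let $\Lambda$ be real with $|\Lambda|\ge m/c$. On $\Lambda U$ we have $|\lam|\ge|\Lambda|/2$ and $m,|\xi|\le c|\Lambda|$, hence $|\na\kappa|\le2c$. Since $\kappa$ is real at real points, $|\Im\kappa|\le2c|\Im z|$. If $\Im z\in\pm\Gamma$ and $\pm s\ge0$, then $|\Im z|\le2|\Im\lam|$, and therefore
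$$
\Im\Psi\ge|s|\,|\Im\lam|\Big(1-4cM-\frac14\Big)\ge\frac14|s|\,|\Im z| .
$$
Thus $F_\pm$ is holomorphic in $\Lambda U\cap(\R^3\pm i\Gamma)$, and $|F_\pm|\le4M/|\Im z|$ there.

On $\Lambda U$ we also have $|\pa_\lam\Psi|\ge|s|/2$ and $|\pa^j_\lam\Psi|\le C_j|s|$. Let $\chi\in C_0^\infty(\Lambda U\cap\R^3)$. Two integrations by parts in $\lam$ give
$$
\Big|\int_{\R^3}\chi(z)e^{i\Psi(z+i\eta,s)}dz\Big|\le C(1+|s|)^{-2},\qquad\pm s\ge0,
$$
uniformly for small $\eta\in\pm\Gamma$. So the boundary values of $F_\pm$ are obtained by setting $\eta=0$ under the $s$ integral. They are equal by (\ref{NR2}).

We apply Lemma \ref{eow} to the functions $\Lambda F_\pm(\Lambda z)/(4M)$, in reverse order if $\Lambda<0$. It shows that $F_\pm$ have a common holomorphic extension to $\Lambda U'$, bounded by $C/|\Lambda|$. Here $U'$ and $C$ do not depend on $\Lambda$.

{\it Step iii) Restriction to null lines.} Fix a unit vector $e\in\R^2$ and take $\xi=ime$. Then $\kappa=0$ for all $\lam\neq0$, and $F_\pm$ become the Laplace transforms
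\begin{equation}\label{Lap}
\int_0^{\pm\infty}e^{i\lam s}H_e(s)\,ds,\qquad H_e(s)=J(s)\exp\big(m\,e\cdot y(s)\big).
\end{equation}
They are holomorphic and $O(1/|\Im\lam|)$ in the half-planes $\pm\Im\lam>4Mm$, and this inequality is exactly the condition $\Im z\in\pm\Gamma$.

Let $2c_1$ be the radius of $U'$. For all large $|\Lambda|$, Step ii) gives a common extension of the two functions (\ref{Lap}) to the square
$$
|\Re\lam-\Lambda|<c_1|\Lambda|,\qquad|\Im\lam|<c_1|\Lambda| .
$$
A nonempty intersection of two such squares is a rectangle meeting both half-planes, so these extensions agree. We obtain a bounded holomorphic function outside a compact subset of $\C$, which tends to zero along the imaginary axis. Near infinity it therefore equals $\sum_{j\ge0}d_j\lam^{-j-1}$, with $|d_j|\le C^{j+1}$.

The entire function $\sum_jd_j(-i)^{j+1}s^j/j!$ has exponential type, and for large $|\Im\lam|$ it has the same transforms (\ref{Lap}) as $H_e$. By uniqueness for the Laplace transform, \emph{each $H_e$ extends to an entire function of exponential type}.

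{\it Step iv) Zeros.} On the real axis $H_e>0$ and $\log H_e=\log J+m\,e\cdot y$. Hence, in all of $\C$,
$$
H_e'/H_e=g_0+e_1g_1+e_2g_2 ,
$$
where $g_0,g_1,g_2$ are meromorphic and do not depend on $e$. (They are linear combinations of the logarithmic derivatives for $e=(\pm1,0),(0,\pm1)$.) The residue of $H_e'/H_e$ at a given point is thus continuous in $e$. It is an integer, and the unit circle is connected, so it does not depend on $e$.

In particular, $H_e$ and $H_{-e}$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, $H_e/H_{-e}$ is the exponential of an affine function. On the real axis this quotient equals $\exp(2m\,e\cdot y)$. So $y$ is an affine function of $s$.

{\it Step v) Conclusion.} We have proved that, for every unit vector $n$,
$$
\frac{dy}{ds}=\frac{\dot q-(n\cdot\dot q)\,n}{1-n\cdot\dot q}
$$
does not depend on time. Choose $n=n_0$ with $\dot q(0)\in\R n_0$. Then $\dot q(t)\in\R n_0$ for all $t$. Next choose $n\perp n_0$. Then $dy/ds=\dot q$, so $\dot q$ is constant.
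\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{mainKG}.

\appendix

\section{Symbol estimates}

We prove Lemma \ref{symb}. Let $k_\|\in\R$ and $k_\perp$ be the components of $k$ along and across $v$. Then
\begin{gather*}
2\om\Om\ge\om^2-(k\cdot v)^2=m^2+k_\perp^2+\gamma^{-2}k_\|^2,\qquad \frac{\om}{2\gamma^2}\le\Om\le2\om,\\
\gamma^2\Om^2=m^2+k_\perp^2+\gamma^2(k_\|-|v|\om)^2 .
\end{gather*}
In particular, $1/\om\le C\Om$ and $1/\gamma\le C\Om$. Further,
$$|\na_k\Om|^2=|k/\om-v|^2\le2\Om/\om\le C\Om^2,\qquad |\na_k^2\Om|\le C/\om\le C\Om .$$
Hence $|\pa_k^\alpha\Om^j|\le C\Om^j$ for $|\alpha|\le2$ and $j=1,-1,-2$.

The vector $B_pk$ is linear in $k$, with components $\gamma^{-3}k_\|$ and $\gamma^{-1}k_\perp$. The inequalities above give
$$
|\pa_k^\alpha(B_pk)|\le C\Om,\qquad|\pa_k^\alpha(\gamma B_pk)|\le C\om\Om .
$$
Therefore $|\pa_k^\alpha b|\le C/\Om$ and $|\pa_k^\alpha(\gamma b)|\le C\om/\Om$. It remains to use $1/\Om\le C\om$ in general, and $1/\Om\le2\gamma^2/\om$ for bounded $p$. The last inequality also bounds $\na_pb$.

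\section{Sharpness of the velocity asymptotics}

We prove Proposition \ref{sharp} i). Let the soliton have momentum $p_0\ne0$, and put $k_0=mp_0$. Take $\chi\in C_0^\infty$ equal to $1$ on the unit ball. For $0<\ve,r<1$, perturb the field by
$$
\hat z(0)=\ve\,\chi\Big(\frac{k-k_0}r\Big)\Pi_+(k)\hat\rho(k_0).
$$
In this paragraph the constants do not depend on $\ve$ and $r$. Since $|\Pi_+\hat\rho|^2\ge w>0$, for small $r$ we have $|\zeta(0,k)|\ge c\ve$ on $|k-k_0|\le r$. Multiplication by the rescaled cutoff is bounded on $\cA$ uniformly in $r$. So $|f|\le C\ve\min(r^3,h)$, and $\|f\|_{L^1}+\|f\|_{L^\infty}\le C\ve r$. For small $\ve$, Proposition \ref{pA} and a continuity argument show that $|\dot p|\le\delta$ for all $t\ge0$, and then $\|\dot p\|_{L^1}\le C\ve r$. Hence $k_+=mp_+$ satisfies $|k_+-k_0|\le C\ve r$. We fix a small $r$. By (\ref{zeta}), for all small $\ve$,
\begin{equation}\label{low}
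k_+\ne0,\qquad|\zeta(S,k_+)|\ge c\ve-C\ve r\ge c\ve/2,\qquad S\ge0 .
\end{equation}

Suppose that $v(t)-v_+=o(t^{-3/2})$. Since $\zeta(0)\in H^\nu$ has compact support and $\dot p=O(h)$, we have $\ddot p=-\Re[k\Om]=O(h)$. Interpolation between $p-p_+$ and $\ddot p$ gives $\dot p=o(t^{-3/2})$. For fixed $S$ and $t>S$,
$$
\Im\int ke^{-i\Phi(t)}\zeta(S)\,dk=\dot p(t)-\int_S^tK(t,s)\dot p(s)\,ds .
$$
Splitting the last integral at $t/2$, we bound the right side by $t^{-3/2}\big(C\|\dot p\|_{L^1(S,\infty)}+o(1)\big)$, with $C$ independent of $S$. On the other hand, $q(t)/t\to v_+$, and stationary phase gives
$$
t^{3/2}\int e^{-i\Phi(t)}G\,dk=c_+G(k_+)\,e^{-im\sqrt{t^2-q^2(t)}}+o(1),
$$
where $c_+\ne0$ depends only on $m$ and $v_+$. This holds for $G\in C_0^\infty$. By Lemma \ref{disp} and density it holds whenever $\om^3G\in\cA$, in particular for $G=k\zeta(S)$. The phase on the right is continuous and tends to infinity. Therefore
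$$|c_+|\,|k_+|\,|\zeta(S,k_+)|\le C\|\dot p\|_{L^1(S,\infty)}.$$
For large $S$ this contradicts (\ref{low}).

\section{Rotating solutions}

We prove Proposition \ref{sharp} ii). As in the radiationless motions of classical electrodynamics \cite{BW}, we let $\hat\rho$ vanish at all harmonics of the motion. Put $\Lambda=2m$, $\tau=2\pi/\Lambda$, and
$$
\hat\rho(k)=c\,\frac{\sin(\om\tau/2)}{\om}\,\hat\chi(k/\ve)\,(1,0,0,0),\qquad c>0,
$$
in a basis where $\beta=\operatorname{diag}(1,1,-1,-1)$. Here $\chi\in C_0^\infty$ is real, radial and nonzero. Then $\rho\in C_0^\infty$, by finite propagation speed for the Klein--Gordon equation. The function $\mathcal B=m|\hat\rho|^2$ is real analytic, hence positive almost everywhere.

For $q(t)=r(\cos\Lambda t,\sin\Lambda t,0)$ the field equation has the $\tau$-periodic solution
$$
\psi(t)=-i(1-W_0(\tau))^{-1}\int_0^\tau W_0(s)\rho(\cdot-q(t-s))\,ds .
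$$
It lies in $C(\R,L^2)$, because $|1-e^{\mp i\om\tau}|=2|\sin(\om\tau/2)|$ cancels against the same factor in $\hat\rho$. By (\ref{U}) and the evenness of $w$, the force on the particle is
$$
-\int\frac{k\,w}{2\sin(\om\tau/2)}\int_0^\tau\cos\big(\om(\tau/2-s)\big)\sin(k\cdot d_s)\,ds\,dk ,
$$
where
$$d_s=q(t)-q(t-s)=(1-\cos\Lambda s)\,q(t)+\Lambda^{-1}\sin(\Lambda s)\,\dot q(t).$$
Since $w$ is radial, the tangential contributions of $s$ and $\tau-s$ cancel. So the force equals $-c^2\varkappa(r)q(t)$, with $\varkappa(r)$ independent of $c$ and $t$. Letting $r\to0$ and computing the $s$ integral, we find
$$
\varkappa(0+)=\frac1{3c^2}\int k^2w\Big(\frac1\om-\frac{\om}{\om^2-\Lambda^2}\Big)dk
=\frac{m\Lambda^2}3\int k^2\hat\chi^2(k/\ve)\,\frac{\sin^2(\om\tau/2)}{\om^4(\Lambda^2-\om^2)}\,dk .
$$
The last fraction is bounded, continuous, and positive at $k=0$. So $\varkappa(0+)>0$ for small $\ve$. Fix such an $\ve$, and then $0<r<1/\Lambda$ with $\varkappa(r)>0$. On the circle $\dot p=-\gamma\Lambda^2q$ with $\gamma=(1-r^2\Lambda^2)^{-1/2}$. Hence (\ref{D}) holds if $c^2=\gamma\Lambda^2/\varkappa(r)$.

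\end{document}
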